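\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\X}{\mathbb{X}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\Si}{\Sigma}
\newcommand{\eps}{\epsilon}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\bvol}{\overline{\operatorname{vol}}}
\newcommand{\Map}{\operatorname{Map}}
\newcommand{\Prob}{\operatorname{Prob}}
\newcommand{\sep}{\operatorname{Sep}}
\newcommand{\sh}{\operatorname{sh}}
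\newcommand{\htop}{h_{\mathrm{top}}}
\newcommand{\cc}{\curvearrowright}
\newcommand{\dee}{\,\mathrm{d}}

\begin{document}
\title{Locally compact sofic entropy:\\ Polish models, amenable groups and base entropy}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that the measure sofic entropy of a locally compact group action is a measure-conjugacy invariant of arbitrary continuous actions on Polish spaces, and we extend the variational principle to such actions. For amenable groups the invariant does not depend on the sofic approximation and equals the spatial entropy of Ornstein and Weiss. For compactly generated groups we compute the infimum of the entropies of free actions in terms of the conjugation actions on compact normal subgroups.
\end{abstract}

\tableofcontents

\section{Introduction}

Let $T$ be an ergodic transformation of a probability space and $P$ a finite partition. The entropy rate of $P$ can be found by covering most of the $P$-names of length $n$ with Hamming balls of small radius and taking the exponential growth rate of the number of balls. This description still makes sense when time is continuous. Feldman developed it for $\R^n$ \cite{Fel80}, and Ornstein and Weiss developed it for unimodular amenable groups, where it is called {\bf spatial entropy} \cite{OW87}. See \cite{Avn10, HS25} for other approaches to these groups.

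Sofic entropy counts something different: approximately equivariant maps from a finite model of the group into the space. For countable groups it is due to Bowen \cite{Bow10} and Kerr and Li \cite{KL11}, and it agrees with classical entropy in the amenable case \cite{Bow12, KL13}. It was carried over to locally compact groups by Singh \cite{Sin} and, using the sofic approximations of \cite{BB22}, by Bowen \cite{Bow23}. The main results of \cite{Bow23} are the conjugacy invariance of the resulting $\Si$-entropy and the variational principle. We strengthen measure-conjugacy invariance and the variational principle, and then use the stronger versions to identify the invariant.

Throughout, $G$ is a non-compact, locally compact, second countable group with a sofic approximation $\Si$, and pmp stands for probability-measure-preserving.

\subsection{Invariance}

The invariance theorem \cite[Theorem 6.1]{Bow23} assumes that the action map $G\times X\to X$ is uniformly continuous. As stated, this forces $G$ to act equicontinuously. Liu, in the course of proving that Poisson actions have completely positive entropy, noted that compact models need not satisfy the hypothesis. By comparison with Singh's theory, he obtained invariance among compact models with compatible metrics \cite{Liu26}. For countable groups, Polish models were treated by Hayes \cite{Hay18}.

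Theorem \ref{thm:invariance} requires neither uniformity nor compactness. Any continuous action on a Polish space and any bounded, continuous, generating pseudo-metric may be used to compute $h_\Si(G,X,\mu)$. The variational principle holds over every compact set of measures on such a space. We need this generality below for the action of $G$ on itself by conjugation.

\subsection{Amenable groups}

Bowen asked whether $\Si$-entropy agrees with spatial entropy when $G$ is amenable \cite[\S 8, Question 1]{Bow23}. Theorem \ref{thm:amenable} shows that it does. For amenable $G$, the $\Si$-entropy of every pmp action is independent of $\Si$, and
$$h_\Si(G,X,\mu)=\sh(G,X,\mu),\qquad h_\Si(G,X)=\htop(G,X)$$
for ergodic pmp actions and for actions on compact metric spaces respectively. The action need not be free and $G$ need not have a lattice or zero self-entropy.

\subsection{Base entropy}

Ornstein and Weiss discovered that some non-discrete groups have no free actions of small entropy. Accordingly, Bowen defined the {\bf base entropy} $h_\Si(G)$ to be the infimum of $h_\Si(G,X,\mu)$ over essentially free pmp actions. He asked for a group-theoretic description of when it is positive or infinite \cite[\S 8, Question 3]{Bow23}.

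We compute it for all compactly generated groups. Let
$$\kappa_\Si(G)=\sup\{h_\Si(G,K):~K \text{ is a compact normal subgroup of } G\},$$
where $G$ acts on $K$ by conjugation. Call $\Si$ {\bf universal} if every pmp action has arbitrarily good microstates on all sufficiently late terms of $\Si$. Theorem \ref{thm:base} states that
$$h_\Si(G)=\sup\{\kappa_{\Si'}(G):~\Si' \text{ is a universal subsequence of } \Si\},$$
with $\sup\emptyset=-\infty$. For amenable groups this reads
$$h_\Si(G)=\sup_K \htop(G,K),$$
and the infimum defining $h_\Si(G)$ is attained by an ergodic action. For example, every connected amenable $G$ has a free ergodic action of entropy zero. By contrast, the base entropy of $\mathbb{T}^2\rtimes_A\Z$, with the torus given measure $1$, is the entropy of the toral automorphism $A$.

\subsection{About the proofs}

Invariance is proved by passing from sequences of microstates to joinings. Compactness of the space of joinings then does the work of uniform continuity.

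The amenable case uses quasi-tilings \cite{OW87}, as does \cite{KL13}. A microstate is only controlled on average, while the centers of the tiles may form a null set. So we use a random quasi-tiling whose centers are uniformly distributed. It is built from Poisson processes, in the spirit of Lindenstrauss's random covering lemma \cite{Lin01}. Poisson processes on local $G$-spaces also appear in \cite{Liu26}.

For the lower bound on base entropy, we multiply a microstate of a free action by microstates of the conjugation action. There are two upper bounds. For amenable groups we estimate the volume of the set of elements that remain small under conjugation by a F\o lner set, and then use Baire category. This volume is the quantity behind the self-entropy of \cite{OW87}. For non-amenable groups we store an arbitrary free action in one bit per point of a sparse net, by iterating the Ornstein--Weiss factor map \cite{OW87} along a random forest. The idea of lowering entropy by such an extension comes from work of Seward \cite{Sew14} and Bowen \cite{Bow16} on countable groups. The forest stands in for a free subgroup as in \cite{GL09}, and we make the spectral radius small by taking powers as in \cite{PSN00}.

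\subsection{Organization}
\begin{itemize}
\item \S\ref{S:prelim} recalls sofic approximations and $\Si$-entropy;
\item \S\ref{S:inv} proves invariance and the variational principle for Polish $G$-spaces;
\item \S\ref{S:amen} treats amenable groups;
\item \S\ref{S:base} computes base entropy;
\item \S\ref{S:oq} lists what remains open.
\end{itemize}

\section{Preliminaries}\label{S:prelim}

\subsection{Local $G$-spaces}

The material of this subsection is from \cite{BB22}; see also \cite[\S 2]{Bow23}. Sofic groups are unimodular. We write $|E|$ for the Haar measure of $E\subset G$ and $\#E$ for cardinality. The letters $U,W$ denote pre-compact open neighborhoods of the identity.

A local $G$-space $M$ carries a partially defined action $(g,p)\mapsto g.p$ and a Radon measure $\vol$. The set $M[U]$ consists of those $p$ for which $g\mapsto g.p$ is a homeomorphism from $U$ onto an open set, and $g.(h.p)=gh.p$ whenever $g,h,gh\in U$. We use three facts, the last of which is immediate from the definition.
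\begin{enumerate}
\item[(L1)] The map $p\mapsto g.p$ is a volume-preserving bijection between open subsets of $M$, with inverse $p\mapsto g^{-1}.p$.
\item[(L2)] If $p\in M[U]$ then $g\mapsto g.p$ carries Haar measure on $U$ to $\vol$ on $U.p$.
\item[(L3)] $W.M[W^2]\subset M[W]$.
\end{enumerate}
When $0<\vol(M)<\infty$, put $\bvol=\vol/\vol(M)$. A {\bf sofic approximation} is a sequence $\Si=(M_i)$ of such spaces with $\bvol(M_i[U])\to1$ for every $U$. Since $G$ is non-compact, (L2) gives $\vol(M_i)\to\infty$.

\subsection{Microstates and entropy}

A {\bf Polish $G$-space} is a Polish space $X$ with a jointly continuous action of $G$. We give $\Prob(X)$ the weak* topology and write $\Prob_G(X)$ for the invariant measures. A pseudo-metric $\rho$ on $X$ is {\bf admissible} if it is continuous, bounded by $1$, and {\bf generating}: for $x\ne y$ there is $g$ with $\rho(gx,gy)>0$.

For Borel maps $\phi,\psi$ from subsets of $M$ to $X$, let $\rho^M(\phi,\psi)=\int\rho(\phi(p),\psi(p))\dee\bvol(p)$. The integrand is taken to be $1$ where it is undefined. For open $\cO\subset\Prob(X)$, let $\Map(M,X,\rho:U,\delta,\cO)$ be the set of Borel maps $\phi:M\to X$ such that
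$$\phi_*\bvol\in\cO\quad\text{and}\quad\rho^M(\phi\circ g,g\circ\phi)<\delta\ \text{ for all } g\in U.$$
Its elements are called {\bf microstates}. Let $\sep_\eps(\cdot)$ be the supremum of the cardinalities of finite subsets whose points have pairwise distances $>\eps$. For $A\subset\Prob(X)$ define, as in \cite{Bow23},
$$h^\eps_\Si(G,X,A,\rho)=\inf_{\cO\supset A}\inf_{U}\inf_{\delta>0}\limsup_{i\to\infty}\frac{\log\sep_\eps(\Map(M_i,X,\rho:U,\delta,\cO))}{\vol(M_i)}$$
and $h_\Si=\sup_{\eps>0}h_\Si^\eps$. The choice $A=\{\mu\}$ gives measure $\Si$-entropy. For compact $X$, the choice $A=\Prob(X)$ gives topological $\Si$-entropy.

A {\bf factor map} $\Phi:(X,\mu)\to(Y,\nu)$ is a Borel map with $\Phi_*\mu=\nu$ such that, for each $g$, $\Phi(gx)=g\Phi(x)$ almost everywhere. It is a {\bf measure conjugacy} if it is injective on a conull set. A {\bf continuity set} is a Borel set with null boundary. Continuity sets form an algebra which is dense in the measure algebra.

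\subsection{A universal compact $G$-space}\label{S:univ}

Let $\X=\{x\in L^\infty(G):0\le x\le1\}$ with the weak* topology and the action $(gx)(h)=x(hg)$. This is a compact metrizable $G$-space. If $(f_n)_{n\ge1}$ is dense in the unit ball of $L^1(G)$, then $\rho(x,y)=\sum_n2^{-n}|\int f_n\cdot(x-y)|$ is a compatible metric. With $w=\sum_n2^{-n}|f_n|$ we have
\begin{equation}\label{E:w}
\rho(x,y)\le\int w(h)|x(h)-y(h)|\dee h,\qquad \int w\le1.
\end{equation}
Suppose $G\cc Z$ is a Borel action on a standard Borel space and $u:Z\to[0,1]$ is a Borel injection. Then $x_z(h)=u(hz)$ defines an equivariant Borel injection $z\mapsto x_z$ into $\X$. So every pmp action is conjugate to $(\X,\mu)$ for some $\mu\in\Prob_G(\X)$.

\section{Invariance and the variational principle}\label{S:inv}

\begin{thm}\label{thm:invariance}
Let $X,Y$ be Polish $G$-spaces with admissible pseudo-metrics $\rho_X,\rho_Y$.
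\begin{enumerate}
\item If $\mu\in\Prob_G(X)$ and $\nu\in\Prob_G(Y)$ are measurably conjugate then
$$h_\Si(G,X,\mu,\rho_X)=h_\Si(G,Y,\nu,\rho_Y).$$
\item If $A\subset\Prob(X)$ is compact then
$$h_\Si(G,X,A,\rho_X)=\sup_{\mu\in A\cap\Prob_G(X)}h_\Si(G,X,\mu,\rho_X).$$
\end{enumerate}
\end{thm}

Once this is proved we drop the pseudo-metric from the notation. For a compact set $L\subset X$ we put
$$h_\Si(G,L)=h_\Si(G,X,\Prob(L))=\sup\{h_\Si(G,X,\mu):~\mu\in\Prob_G(X),~\mu(L)=1\}.$$
If $L$ is invariant then, by the theorem, this is the topological $\Si$-entropy of $G\cc L$.

\subsection{Models}

\begin{defn}
A {\bf model} of $\mu\in\Prob(X)$ is a sequence of Borel maps $\phi_k:M_{i_k}\to X$ with $i_k\to\infty$ such that $(\phi_k)_*\bvol\to\mu$ and $\sup_{g\in U}\rho^{M_{i_k}}(\phi_k\circ g,g\circ\phi_k)\to0$ for every $U$. We say {\bf $\Si$ models $\mu$} if there is a model with $i_k=k$. Equivalently, for all $U,\delta$ and $\cO\ni\mu$, the set $\Map(M_i,X,\rho:U,\delta,\cO)$ is non-empty for all large $i$.
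\end{defn}

A statement holds for {\bf all sufficiently good microstates} of $\mu$ if there are $U,\delta,\cO\ni\mu$ such that it holds on $\Map(M_i,X,\rho:U,\delta,\cO)$ for all large $i$. If this is not the case, then there is a model all of whose terms violate the statement.

In the next lemma $p$ is a random point with law $\bvol$. The event that $g_k.p$ is undefined has probability tending to $0$ and can be ignored.

\begin{lem}\label{L:model}
The sequence $(\phi_k)$ is a model of $\mu$ if and only if, whenever $g_k\to g$ in $G$, the pair $(\phi_k(p),\phi_k(g_k.p))$ converges in law to $(x,gx)$, where $x$ has law $\mu$. In this case $\mu$ is invariant.
\end{lem}

\begin{proof}
Suppose $(\phi_k)$ is a model. By (L1) both coordinates converge in law to $\mu$, so the joint laws are tight. Let $(x,y)$ be a subsequential limit and fix $h\in G$. With probability tending to $1$ we have $h.(g_k.p)=hg_k.p$, and then
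$$\rho\big(h\phi_k(g_k.p),hg_k\phi_k(p)\big)\le\rho\big(h\phi_k(g_k.p),\phi_k(h.(g_k.p))\big)+\rho\big(\phi_k(hg_k.p),hg_k\phi_k(p)\big).$$
The mean of the right side tends to $0$, using (L1) for the first term. So $\rho(hy,hgx)=0$ almost surely. This holds simultaneously for a countable dense set of $h$, hence for all $h$. Thus $y=gx$. As $y$ has law $\mu$, we get $g_*\mu=\mu$.

For the converse, $g_k=1$ gives $(\phi_k)_*\bvol\to\mu$. If $g_k\to g$ then $\rho^{M_{i_k}}(\phi_k\circ g_k,g_k\circ\phi_k)\to\E\rho(gx,gx)=0$. Since $\overline U$ is compact, this gives uniform convergence on $U$.
\end{proof}

The lemma has three consequences. Being a model does not depend on $\rho$. Continuous equivariant maps take models to models. Finally, given finitely many models defined on the same spaces $M_{i_k}$, their product has a subsequence which is a model of a joining, by tightness.

\subsection{Proof of Theorem \ref{thm:invariance}}

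\begin{proof}[Proof of part 1]
Let $\Phi:(X,\mu)\to(Y,\nu)$ be a factor map. Since continuity sets are dense, there are Borel maps $\Phi_j:X\to Y$ with finite range, each continuous at $\mu$-almost every point, such that $\Phi_j\to\Phi$ almost everywhere. Put $e_j=\int\rho_Y(\Phi_jx,\Phi x)\dee\mu(x)$, so that $e_j\to0$.

\medskip\noindent{\bf Claim 1}. Fix $U,\delta$ and $\cO\ni\nu$. For each large $j$, all sufficiently good microstates $\phi$ of $\mu$ satisfy $\Phi_j\circ\phi\in\Map(M_i,Y,\rho_Y:U,\delta,\cO)$.

\smallskip
For large $j$ we have $(\Phi_j)_*\mu\in\cO$. By dominated convergence we also have, for large $j$ and all $g\in\overline U$,
\begin{equation}\label{E:defect}
\int\rho_Y(\Phi_j(gx),g\Phi_jx)\dee\mu\le e_j+\int\max_{h\in\overline U}\rho_Y(h\Phi x,h\Phi_jx)\dee\mu<\delta.
\end{equation}
Fix such a $j$ and suppose a model $(\phi_k)$ violates the claim. Since $\Phi_j$ is almost everywhere continuous, $(\Phi_j\phi_k)_*\bvol\to(\Phi_j)_*\mu\in\cO$. So along a subsequence there are $g_k\to g\in\overline U$ with $\rho_Y^{M_{i_k}}(\Phi_j\phi_k\circ g_k,g_k\circ\Phi_j\phi_k)\ge\delta$. By Lemma \ref{L:model} these numbers converge to the left side of (\ref{E:defect}). This contradiction proves Claim 1.

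\medskip\noindent{\bf Claim 2}. Suppose $\Phi$ is a conjugacy and $\eps>0$. There is $\eps'>0$ such that, for each large $j$, all sufficiently good microstates $\phi,\phi'$ with $\rho_X^{M_i}(\phi,\phi')>\eps$ satisfy $\rho_Y^{M_i}(\Phi_j\phi,\Phi_j\phi')>\eps'$.

\smallskip
Let $\mathcal J$ be the compact set of self-joinings $\lambda$ of $\mu$ with $\int\rho_X\dee\lambda\ge\eps$. The function $D_j(\lambda)=\int\rho_Y(\Phi_jx,\Phi_jx')\dee\lambda$ is continuous on $\mathcal J$. It is within $2e_j$ of $D(\lambda)=\int\rho_Y(\Phi x,\Phi x')\dee\lambda$, so $D$ is continuous too.

If $D(\lambda)=0$ then, by invariance of $\lambda$, almost every $(x,x')$ satisfies $\rho_Y(h\Phi x,h\Phi x')=0$ for a countable dense set of $h$. Then $\Phi x=\Phi x'$ and so $x=x'$, which is impossible for $\lambda\in\mathcal J$. Hence $D>2\eps'$ on $\mathcal J$ for some $\eps'>0$, and $D_j>\eps'$ on $\mathcal J$ for large $j$. A pair of models violating the claim would produce $\lambda\in\mathcal J$ with $D_j(\lambda)\le\eps'$. This proves Claim 2.

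\medskip
The number $\eps'$ does not depend on $U,\delta,\cO$. So the two claims give $h^\eps_\Si(G,X,\mu,\rho_X)\le h_\Si^{\eps'}(G,Y,\nu,\rho_Y)$. Part 1 follows by symmetry.
\end{proof}

\begin{remark}\label{R:factor}
Claim 1 shows that if $\Si$ models a pmp action then it models all of its factors. In particular this property is a conjugacy invariant.
\end{remark}

\begin{proof}[Proof of part 2]
The inequality $\ge$ is clear. If $h_\Si^\eps(G,X,\mu,\rho_X)>-\infty$ then $\mu$ has a model, so it is invariant. It therefore suffices to show that $h^\eps_\Si(G,X,A,\rho_X)\le t$ whenever $h^\eps_\Si(G,X,\mu,\rho_X)<t$ for all $\mu\in A$.

For each $\mu\in A$ choose $U_\mu,\delta_\mu,\cO_\mu$ for which the limsup in the definition is less than $t$. Finitely many of the sets $\cO_\mu$ cover $A$. Let $\cO$ be their union, $U$ the union of the corresponding $U_\mu$, and $\delta$ the least of the $\delta_\mu$. Then $\Map(M_i,X,\rho_X:U,\delta,\cO)$ is covered by the finitely many corresponding microstate spaces. The result follows because $\sep_\eps$ is subadditive and $\vol(M_i)\to\infty$.
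\end{proof}

\section{Amenable groups}\label{S:amen}

In this section $G$ is amenable. A {\bf F\o lner sequence} is a sequence of compact sets $F_n$ of positive measure such that $|\{g\in F_n:Qg\subset F_n\}|/|F_n|\to1$ for every compact $Q\subset G$. Such sequences exist \cite{EG67}. They satisfy $|F_n|\to\infty$, and $|gF_n\triangle F_n|/|F_n|\to0$ uniformly for $g$ in compact sets. The sequence is {\bf regular} if also $|VF_n|/|F_n|\to1$ for some compact identity neighborhood $V$. Van Hove sequences are regular.

For a bounded Borel pseudo-metric $d$ on a $G$-space and a compact $F\subset G$ of positive measure, let
$$d_F(x,y)=\frac1{|F|}\int_Fd(gx,gy)\dee g,\qquad d_F^\infty(x,y)=\sup_{g\in F}d(gx,gy).$$
Let $N_\mu(F,d,r,\theta)$ be the least number of Borel sets of $d_F$-diameter $<r$ whose union has measure $>1-\theta$. For a finite partition $P$, let $d^P(x,y)$ be $0$ if $x,y$ lie in the same cell and $1$ otherwise. The {\bf spatial entropy} of an ergodic action and the {\bf topological entropy} of an action on a compact metric space $(X,\rho)$ are
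\begin{align*}
\sh(G,X,\mu)&=\sup_P\lim_{r\searrow0}\lim_{\theta\searrow0}\limsup_{n\to\infty}|F_n|^{-1}\log N_\mu(F_n,d^P,r,\theta),\\
\htop(G,X)&=\lim_{\eps\searrow0}\limsup_{n\to\infty}|F_n|^{-1}\log\sep_\eps(X,\rho^\infty_{F_n}).
\end{align*}
In the second formula $(F_n)$ is regular.

To cover non-ergodic actions we use Shannon entropy in place of counting. Let $H_\mu(F,r)$ be the infimum of the entropies of finite Borel partitions $\{C_0,C_1,\dots,C_k\}$ of $(X,\rho)$ such that $\mu(C_0)<r$ and every other cell has $\rho_F$-diameter $<r$. We call $C_0$ the {\bf exceptional cell}.

\begin{thm}\label{thm:amenable}
Let $G$ be amenable, $\Si$ any sofic approximation and $(F_n)$ any F\o lner sequence. Let $X$ be a compact $G$-space with a compatible metric $\rho\le1$, and let $\mu\in\Prob_G(X)$.
\begin{enumerate}
\item $\Si$ models $\mu$, and $\displaystyle h_\Si(G,X,\mu)=\lim_{r\searrow0}\limsup_{n\to\infty}|F_n|^{-1}H_\mu(F_n,r)$.
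\item If $\mu$ is ergodic then $h_\Si(G,X,\mu)=\sh(G,X,\mu)$.
\item If $(F_n)$ is regular then $h_\Si(G,X)=\htop(G,X)$.
\end{enumerate}
All three statements remain true with $\liminf_n$ in place of $\limsup_n$.
\end{thm}

By \S\ref{S:univ} and Theorem \ref{thm:invariance}, compactness is no restriction in parts 1 and 2.

\subsection{Random quasi-tilings}

Right translation of $F_n$ changes neither the F\o lner property nor $H_\mu(F_n,r)$. So we may assume $1\in F_n$. In the next lemma points are counted with multiplicity, which matters only for discrete $G$.

\begin{lem}\label{L:tiling}
Let $0<\eta<1$. There are positive numbers $\sigma_1,\dots,\sigma_J$, depending only on $\eta$, whose sum $\sigma$ satisfies $|\sigma-1|<\eta$ and for which the following holds. For every $n_0$ there are $T_1,\dots,T_J\in\{F_n:n\ge n_0\}$ such that, for every symmetric $W\supset\bigcup_jT_j$ and every local $G$-space $M$, there are random sets $C_1,\dots,C_J\subset M[W]$ with these properties.
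\begin{enumerate}
\item $\E\sum_{c\in C_j}f(c)=\sigma_j|T_j|^{-1}\int_{M[W]}f\dee\vol$ for all Borel $f\ge0$.
\item The multiplicity $m(p)=\#\{(j,c):c\in C_j,~p\in T_j.c\}$ satisfies $\E|m(p)-1|\le\eta/2$ for all $p\in M[W^2]$.
\item If $M=M_i$ and $i$ is large then $\E\int|m-1|\dee\bvol<\eta$.
\item If $M=G$ then $(C_j)$ is a function of independent Poisson processes, and this function commutes with right translations.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\beta=\eta/6$, choose $J$ with $e^{-J\beta}\le\beta$, and put $\sigma_j=\beta e^{-(J-j)\beta}$. Choose $T_1,\dots,T_J$ in turn so that
$$|T_l\triangle tT_l|\le J^{-2}|T_l|\quad\text{whenever } j<l \text{ and } t\in T_j.$$
Let $\Pi_1,\dots,\Pi_J$ be independent Poisson processes on $M$, where $\Pi_j$ has intensity measure $\beta|T_j|^{-1}\vol$. Call $p\in M[W]$ {\bf $j$-exposed} if $T_l^{-1}.p$ contains no point of $\Pi_l$ for any $l>j$. By (L2) this has probability $e^{-(J-j)\beta}$, and it is independent of $\Pi_j$. Let $C_j$ be the set of $j$-exposed points of $\Pi_j\cap M[W]$. Properties 1 and 4 follow.

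Fix $p\in M[W^2]$. The numbers $n_j=\#(\Pi_j\cap T_j^{-1}.p)$ are independent Poisson variables of mean $\beta$. Let $m'$ be the sum of $n_j$ over those $j$ for which $p$ is $j$-exposed. So $m'$ is the last non-zero $n_j$, or $0$ if there is none. Therefore
$$\E|m'-1|\le e^{-J\beta}+\Big(\frac{\beta}{1-e^{-\beta}}-1\Big)\le2\beta.$$
By (L1) and (L3), $m(p)$ counts the pairs $(j,c)$ such that $c\in\Pi_j\cap T_j^{-1}.p$ is $j$-exposed. If $c=t^{-1}.p$ with $t\in T_j$, then $T_l^{-1}.p\,\triangle\,T_l^{-1}.c$ has volume $|T_l\triangle tT_l|$. So the probability that exactly one of $p,c$ is $j$-exposed is at most $\beta/J$. Summing over $j$ and $c$ gives $\E|m(p)-m'|\le\beta^2$. This proves property 2.

Property 1 gives $\E m(p)=\sigma$ on $M[W^2]$. Taking $M=G$ shows $|\sigma-1|<\eta$. Property 1 also gives $\E\int m\dee\vol\le\sigma\vol(M)$. Hence the expected integral of $m$ over $M\setminus M[W^2]$ is at most $\sigma\vol(M\setminus M[W^2])$, and property 3 follows.
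\end{proof}

\subsection{Partitions and mutual information}

In the definition of $H_\mu(F,r)$ we may require all cells to be continuity sets. Indeed, a set of $\rho_F$-diameter $<r$ has a $\rho_F$-neighborhood which is a continuity set of diameter $<r$. We can approximate the cell by a continuity set inside this neighborhood and then make the approximations disjoint. It follows that $\mu\mapsto H_\mu(F,r)$ is upper semi-continuous.

The next lemma is a variant of the comparison between $\eps$-entropy and mutual information in \cite{PR71}.

\begin{lem}\label{L:info}
Let $0<r,s<1$. Let $x,y$ be random points of $X$ such that $x$ has law $\mu$, $y$ takes finitely many values, and $\E\rho_F(x,y)<sr^2/7$. Then
$$(1-s)H_\mu(F,r)\le I(x;y)+2\log2.$$
\end{lem}

\begin{proof}
For each value $z$ of $y$, let $B_z$ be the open $\rho_F$-ball of radius $r/7$ about $z$. Balls of measure zero may be ignored. Let $\mu_z$ be the law of $x$ given $y=z$. Restricting to the partition $\{B_z,X\setminus B_z\}$ shows that the relative entropy of $\mu_z$ with respect to $\mu$ is at least $-\mu_z(B_z)\log\mu(B_z)-\log2$. Averaging over $z$ gives
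\begin{equation}\label{E:info}
\E\big[-1_{\{x\in B_y\}}\log\mu(B_y)\big]\le I(x;y)+\log2.
\end{equation}
Go through the balls in order of non-increasing measure, keeping each one that is disjoint from those already kept. Call the kept balls $B^1,B^2,\dots$. Every $B_z$ meets some $B^k$ with $\mu(B^k)\ge\mu(B_z)$, and so lies in the concentric ball $3B^k$ of radius $3r/7$. For $x\in\bigcup_zB_z$ let $k(x)$ be the least $k$ with $x\in3B^k$, and put $\ell(x)=-\log\mu(B^{k(x)})$. Then $\ell(x)\le-\log\mu(B_z)$ whenever $x\in B_z$.

Let $q(x)$ be the conditional probability, given $x$, that $x\in B_y$. Let $C_0=\{q<1-s\}$. Markov's inequality gives $\E(1-q)<sr$ and then $\mu(C_0)<r$. Partition the complement of $C_0$ according to $k(x)$. These cells have diameter at most $6r/7$. Gibbs' inequality, with weight $1/2$ for $C_0$ and weights $\mu(B^k)/2$ for the other cells, bounds the entropy of the partition by $\log2+\int_{X\setminus C_0}\ell\dee\mu$. By (\ref{E:info}), $(1-s)\int_{X\setminus C_0}\ell\dee\mu\le I(x;y)+\log2$.
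\end{proof}

\subsection{Proof of Theorem \ref{thm:amenable}, part 1}

\noindent{\bf Upper bound}. Let $t>\lim_r\liminf_n|F_n|^{-1}H_\mu(F_n,r)$, $\eps>0$ and $0<s<1$. Choose $0<r<s$ such that
$$4\sqrt r<\eps\quad\text{and}\quad\gamma:=1-(1+s)^{-1}-5\sqrt r>0.$$
Pass to a subsequence of $(F_n)$ on which $H_\mu(F_n,r)<t|F_n|$. Apply Lemma \ref{L:tiling} with $\eta=r$, and fix a symmetric $W$ containing the sets $T_j$.

For each $j$ choose a partition $\xi_j$ into continuity sets which witnesses $H_\mu(T_j,r)<t|T_j|$. Let $E_j$ be its exceptional cell. Choose $\ell_j:X\to[0,\infty)$, constant on cells, with $\sum_{C\in\xi_j}e^{-\ell_j(C)}=1$ and $\int\ell_j\dee\mu<t|T_j|$. Let $\cO$ be a neighborhood of $\mu$ all of whose members $\mu'$ satisfy $\int\ell_j\dee\mu'<t|T_j|$ and $\mu'(E_j)<r$ for every $j$.

Let $M=M_i$ with $i$ large, and let $\cS\subset\Map(M,X,\rho:W,r,\cO)$ be finite and $\eps$-separated. For $\phi\in\cS$ define the random variables
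\begin{align*}
\Lambda(\phi)&=\sum_j\sum_{c\in C_j}\ell_j(\phi(c)),\\
D(\phi)&=\int|m-1|\dee\vol+\sum_j\sum_{c\in C_j}\Big(|T_j|1_{E_j}(\phi(c))+\int_{T_j}\rho(\phi(g.c),g\phi(c))\dee g\Big).
\end{align*}
Lemma \ref{L:tiling} gives $\E\Lambda(\phi)\le(1+s)t\vol(M)$ and $\E D(\phi)\le5r\vol(M)$. So with probability at least $\gamma$,
\begin{equation}\label{E:good}
\Lambda(\phi)\le(1+s)^2t\vol(M)\quad\text{and}\quad D(\phi)\le\sqrt r\vol(M).
\end{equation}
By averaging, some realization of $(C_j)$ satisfies (\ref{E:good}) for at least $\gamma\#\cS$ maps $\phi$. Fix this realization.

The {\bf name} of $\phi$ is the list of the cells of $\xi_j$ containing $\phi(c)$, for all $j$ and $c\in C_j$. Suppose $\phi,\phi'$ satisfy (\ref{E:good}) and have the same name. Applying the triangle inequality on each tile $T_j.c$ gives
$$\vol(M)\rho^M(\phi,\phi')\le D(\phi)+D(\phi')+r\int m\dee\vol\le(2\sqrt r+2r)\vol(M)<\eps\vol(M).$$
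So $\phi=\phi'$. The value of $\Lambda$ depends only on the name, and the sum of $e^{-\Lambda}$ over all names is at most $1$. Hence $\gamma\#\cS\le\exp((1+s)^2t\vol(M))$. Since $s$ and $\eps$ are arbitrary, $h_\Si(G,X,\mu)\le t$.

\medskip\noindent{\bf Lower bound}. Fix $0<r<1$ and $t\ge0$ such that $H_\mu(F_n,r)\ge t|F_n|$ for infinitely many $n$, and pass to this subsequence. The value $t=0$ is always allowed. Fix $0<s<1/2$ and put $\eps=s^2r^2/28$.

Let $U,\delta,\cO\ni\mu$ be given. Choose $\eta<\min(\eps,\delta/4)$ and a finite set $\cF$ of continuous functions $X\to[-1,1]$ such that $\cO$ contains every measure that agrees with $\mu$ on $\cF$ up to $3\eta$. Apply Lemma \ref{L:tiling} with $W\supset U$ and with $n_0$ so large that
$$s|T_j|\ge2\log2\quad\text{and}\quad|\{g\in T_j:Ug\not\subset T_j\}|<\eta|T_j|.$$
For $M=M_i$ with $i$ large, fix a realization with $\int|m-1|\dee\bvol<\eta$. List its tiles as $T_{j(u)}.c_u$ for $1\le u\le k$. For $\mathbf x\in X^k$ define
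$$\phi_{\mathbf x}(g.c_u)=gx_u\quad\text{if } g\in T_{j(u)}\text{ and } m(g.c_u)=1,$$
and let $\phi_{\mathbf x}$ equal a fixed point of $X$ where $m\ne1$.

Let $h\in U$. We have $\phi_{\mathbf x}(h.p)=h\phi_{\mathbf x}(p)$ whenever $p=g.c_u$, $Ug\subset T_{j(u)}$ and $m(p)=m(h.p)=1$. By (L1) the remaining points have $\bvol$-measure at most $4\eta<\delta$.

Now let $\mathbf x$ be random with law $\mu^k$. For $f\in\cF$, the variable $\int f\circ\phi_{\mathbf x}\dee\bvol$ has mean within $2\eta$ of $\int f\dee\mu$ and variance at most $2\max_j|T_j|/\vol(M)$. So for large $i$ we have $\phi_{\mathbf x}\in\Map(M,X,\rho:U,\delta,\cO)$ with probability greater than $1-\eps$. In particular $\Si$ models $\mu$.

Among the tuples that give microstates, choose a maximal set $\mathcal Y$ whose maps are $\eps$-separated. It is finite because $X^k$ is compact. There is a Borel function $\mathbf y=\mathbf y(\mathbf x)\in\mathcal Y$ with $\E\rho^M(\phi_{\mathbf x},\phi_{\mathbf y})\le2\eps$. Since $\int_{\{m\ge2\}}m\dee\bvol\le2\eta$,
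$$\sum_u|T_{j(u)}|\,\E\rho_{T_{j(u)}}(x_u,y_u)\le4\eps\vol(M).$$
So the tiles with $\E\rho_{T_{j(u)}}(x_u,y_u)\ge sr^2/7$ have total volume at most $s\vol(M)$. The others have total volume at least $(1-2s)\vol(M)$, and Lemma \ref{L:info} applies to each of them. Because the $x_u$ are independent,
$$\log\#\mathcal Y\ge I(\mathbf x;\mathbf y)\ge\sum_uI(x_u;y_u)\ge(1-2s)\big((1-s)t-s\big)\vol(M).$$
The number $\eps$ does not depend on $U,\delta,\cO$. Letting $s\searrow0$ gives $h_\Si(G,X,\mu)\ge t$. Hence $h_\Si(G,X,\mu)\ge\lim_r\limsup_n|F_n|^{-1}H_\mu(F_n,r)$. \qed

\subsection{Proof of Theorem \ref{thm:amenable}, parts 2 and 3}

By part 1 and Theorem \ref{thm:invariance}, neither $h_\Si(G,X,\mu)$ nor $h_\Si(G,L)$ depends on $\Si$. So we may take $M_n$ to be the interior of $F_n$, with the partial action by left multiplication. This is a sofic approximation because $M_n[U]\supset\{p:\overline Up\subset F_n\}$. Also $|M_n|/|F_n|\to1$.

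For $x\in X$ define $\phi_x:M_n\to X$ by $\phi_x(p)=px$. Given $U,\delta$, all of these maps satisfy the equivariance condition when $n$ is large. Moreover $\rho^{M_n}(\phi_x,\phi_y)-\rho_{F_n}(x,y)\to0$ uniformly in $x,y$.

\begin{proof}[Proof of part 2]
By the mean ergodic theorem, $(\phi_x)_*\bvol\to\mu$ in probability. So for any $U,\delta,\cO\ni\mu$, the set of $x$ for which $\phi_x$ is a microstate has measure tending to $1$. A maximal $(r/3)$-separated family of these microstates gives a cover of that set by sets of $\rho_{F_n}$-diameter $<r$. Therefore
$$\limsup_n|F_n|^{-1}\log N_\mu(F_n,\rho,r,\theta)\le h_\Si(G,X,\mu)\quad\text{for all } r,\theta>0.$$
In the other direction, $H_\mu(F,r)\le\log(1+N_\mu(F,\rho,r,\theta))$ for $\theta\le r$. In view of part 1, it remains to compare $\rho$ with partitions.

If the cells of $P$ have $\rho$-diameter at most $r/2$, then $\rho\le d^P+r/2$. So $N_\mu(F,\rho,r,\theta)\le N_\mu(F,d^P,r/2,\theta)$.

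Conversely, given $P,r,\theta$, choose compact subsets of the cells whose union $L$ has measure greater than $1-r\theta/8$. There is a constant $C$ with
$$d^P(x,y)\le C\rho(x,y)+1_{X\setminus L}(x)+1_{X\setminus L}(y).$$
Outside a set of $x$ of measure less than $\theta/2$, the average of $1_{X\setminus L}(gx)$ over $g\in F$ is at most $r/4$. So $N_\mu(F,d^P,r,\theta)\le N_\mu(F,\rho,r/(2C),\theta/2)$ for every $F$.
\end{proof}

For part 3 we prove a slightly more general estimate, which is needed in \S\ref{S:base}.

\begin{lem}\label{L:orbits}
Let $X$ be a Polish $G$-space with a compatible metric $\rho\le1$, let $L\subset X$ be compact, and let $(F_n)$ be regular. Put $L_n=\{x:F_nx\subset L\}$. Then for every $\eps>0$,
$$\limsup_n|F_n|^{-1}\log\sep_\eps(L_n,\rho^\infty_{F_n})\le h_\Si(G,L).$$
\end{lem}

\begin{proof}
If $x\in L_n$ then $(\phi_x)_*\bvol\in\Prob(L)$. So for $t>h_\Si(G,L)$, $\gamma>0$ and large $n$, the set $L_n$ is covered by at most $e^{t|F_n|}$ balls of $\rho_{F_n}$-radius $\gamma$ centered in $L_n$. We bound the number of separated points in one such ball, with center $x$.

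Choose a compact symmetric identity neighborhood $V$ such that $|VF_n|/|F_n|\to1$ and $\rho(vz,z)<\eps/8$ for all $v\in V^2$ and $z\in L$. Let $D\subset F_n$ be maximal such that the sets $Vg$, $g\in D$, are disjoint. Then $F_n\subset V^2D$, and $\#D\le2|F_n|/|V|$ for large $n$. If $y,y'\in L_n$ and $\rho^\infty_{F_n}(y,y')>\eps$, then $\rho(gy,gy')>3\eps/4$ for some $g\in D$.

For $y\in L_n$ in the ball, let $D_y=\{g\in D:\rho(gx,gy)>3\eps/8\}$. We have $\rho(hx,hy)>\eps/8$ for $h\in VD_y$. So for large $n$,
$$|V|\,\#D_y\le8\gamma|F_n|/\eps+|VF_n\setminus F_n|\le9\gamma|F_n|/\eps.$$
Partition $L$ into $k$ sets of diameter less than $3\eps/4$. A member $y$ of a $(\rho^\infty_{F_n},\eps)$-separated subset of the ball is determined by $D_y$ and the cells containing $gy$ for $g\in D_y$. The number of possibilities is at most
$$\sum_{j\le9\gamma|F_n|/(\eps|V|)}\binom{\#D}{j}k^j\le e^{c(\gamma)|F_n|},$$
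where $c(\gamma)\to0$ as $\gamma\to0$. The lemma follows.
\end{proof}

\begin{proof}[Proof of part 3]
Lemma \ref{L:orbits} with $L=X$ gives $\htop(G,X)\le h_\Si(G,X)$. For the opposite inequality, with $\liminf$, note that $H_\mu(F,r)\le\log\sep_{r/3}(X,\rho_F^\infty)$ for every $\mu$. Now apply part 1 and the variational principle.
\end{proof}

\section{Base entropy}\label{S:base}

From now on $G$ is regarded as a Polish $G$-space under conjugation, with a right-invariant compatible metric $\rho_G\le1$. This defines $h_\Si(G,L)$ for compact $L\subset G$. Recall that $\kappa_\Si(G)$ is the supremum of $h_\Si(G,K)$ over compact normal subgroups $K$, and that $\Si$ is universal if it models every pmp action. Essentially free pmp actions exist \cite[Proposition 1.2]{AEG94}.

\begin{thm}\label{thm:base}
Let $G$ be compactly generated. Then
$$h_\Si(G)=\sup\{\kappa_{\Si'}(G):~\Si'\text{ is a universal subsequence of }\Si\}.$$
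In particular $h_\Si(G)\le\kappa_\Si(G)$, with equality if $\Si$ is universal. Moreover:
\begin{enumerate}
\item If $G$ is amenable then $h_\Si(G)=\sup_K\htop(G,K)$, where $K$ runs over compact normal subgroups. A generic measure in $\Prob_G(\X)$ is ergodic, is essentially free, and has exactly this entropy.
\item If $G$ is connected, or has no non-trivial compact normal subgroup, then $h_\Si(G)\in\{0,-\infty\}$.
\end{enumerate}
\end{thm}

\subsection{The lower bound}

This step does not use compact generation.

\begin{prop}\label{P:lower}
Suppose $\Si$ models an essentially free pmp action $(X,\mu)$. Then $h_\Si(G,X,\mu)\ge h_\Si(G,G,\nu)$ for every conjugation-invariant $\nu\in\Prob(G)$. In particular $h_\Si(G,X,\mu)\ge\kappa_\Si(G)$.
\end{prop}

\begin{proof}
Take $X$ compact with metric $\rho\le1$, and fix a model $\phi_i:M_i\to X$ of $\mu$. The map $\pi(a,x)=ax$ from $G\times X$ to $X$ is continuous and equivariant.

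We claim that $\pi_*\lambda=\mu$ for every joining $\lambda$ of $\nu$ and $\mu$. The measure $\mu'=\pi_*\lambda$ is invariant and agrees with $\mu$ on invariant Borel sets. The derivative $f=\mathrm d\mu/\mathrm d(\mu+\mu')$ is almost invariant, so it has an invariant Borel version. (Take the essential value of $g\mapsto f(gx)$ where this function is essentially constant, and $0$ elsewhere.) The two measures agree on $\{f>1/2\}$ and on $\{f<1/2\}$. So both sets are null and $\mu'=\mu$.

For $\psi:M_i\to G$ put $(\psi\phi_i)(p)=\psi(p)\phi_i(p)$. By the claim and the consequences of Lemma \ref{L:model}, if $(\psi_k)$ is a model of $\nu$ then $(\psi_k\phi_{i_k})$ is a model of $\mu$. So for any $U,\delta,\cO\ni\mu$, all sufficiently good microstates $\psi$ of $\nu$ satisfy $\psi\phi_i\in\Map(M_i,X,\rho:U,\delta,\cO)$.

Fix $\eps>0$. Consider the compact set of joinings $\lambda$ of $\nu,\nu,\mu$ with $\int\rho_G(a,a')\dee\lambda\ge\eps$. By freeness, the continuous function $\lambda\mapsto\int\rho(ax,a'x)\dee\lambda$ is positive on this set, so it exceeds some $\eps'>0$. It follows that sufficiently good microstates with $\rho_G^{M_i}(\psi,\psi')>\eps$ satisfy $\rho^{M_i}(\psi\phi_i,\psi'\phi_i)>\eps'$. Hence $h_\Si^\eps(G,G,\nu,\rho_G)\le h_\Si^{\eps'}(G,X,\mu,\rho)$.
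\end{proof}

\subsection{Codes}

The upper bounds rest on describing an action by labels on the points of a sparse Poisson process. Lemma \ref{L:code} plays the role of the bound of sofic entropy by the Shannon entropy of a generator \cite{Bow10}.

Let $X$ be a compact $G$-space with metric $\rho\le1$, and let $\mu\in\Prob_G(X)$. Let $x$ have law $\mu$ and let $\Pi\subset G$ be an independent Poisson process of intensity $\beta>0$. If $G$ is discrete we use the Bernoulli subset of the same intensity, to avoid multiple points. In both cases Mecke's formula holds:
$$\E\sum_{c\in\Pi}f(c,\Pi)=\beta\int\E f(c,\Pi\cup\{c\})\dee c.$$

\begin{defn}
A {\bf code} consists of an intensity $\beta$ and a Borel function $\alpha(x,\Pi)$ with countable range. Its {\bf rate} is $\beta$ times the Shannon entropy of $\alpha(x,\Pi\cup\{1\})$. It produces the labeled configuration
$$\cL(x,\Pi)=\{(c,\alpha(cx,\Pi c^{-1})):c\in\Pi\}.$$
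A {\bf decoder} is an $X$-valued Borel function $\hat x$ of the labeled configuration.
\end{defn}

\begin{lem}\label{L:code}
Let $d:X\times X\to[0,1]$ be continuous. Suppose a code of rate $<t$ has a decoder with $\E d(\hat x,x)<\tau$. Then for every finite set $\cS$ of sufficiently good microstates $M_i\to X$ of $\mu$, there are $\cS'\subset\cS$ and a Borel map $\hat\phi:M_i\to X$ such that
$$\#\cS'\ge\tfrac13e^{-3t\vol(M_i)}\#\cS\quad\text{and}\quad\int d(\hat\phi,\phi)\dee\bvol\le3\tau\ \text{ for all }\phi\in\cS'.$$
\end{lem}

\begin{proof}
We first make the code local, keeping both strict inequalities. By approximation in probability, we may assume the decoder only reads the labeled points in a pre-compact set $W_0$. Next, merge all but finitely many labels, which does not increase the rate. Then approximate $\alpha$ by a function with the same finite range that depends only on a bounded part of $\Pi$ and on the cell $\xi(x)$ of $x$ in a finite partition $\xi$ into continuity sets. If $\alpha(x,\Pi\cup\{1\})$ is changed with probability $\gamma$, then some label in $W_0$ is changed with probability at most $\beta|W_0|\gamma$. So both inequalities survive when $\gamma$ is small. Fix $W$ so that both $\alpha$ and the decoder only look inside $W$.

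Choose $\ell\ge0$ on the set of labels with $\sum e^{-\ell}=1$ and $\beta\,\E\ell(\alpha(x,\Pi\cup\{1\}))<t$. Let $e(x)$ be the expectation of $d(\hat x,x)$ over $\Pi$ with $x$ fixed. By dominated convergence, $e$ is continuous at every $x$ such that $gx$ lies in the interior of its cell for almost every $g$. By Fubini's theorem this includes $\mu$-almost every $x$.

Now let $M=M_i$ and let $\Pi^M$ be the process of intensity $\beta$ on $M$. Given $\phi:M\to X$, give each $c\in\Pi^M\cap M[W]$ the label $\alpha(\phi(c),\{g\in W:g.c\in\Pi^M\})$. Let $\Lambda(\phi)$ be the sum of $\ell$ over these labels. By Mecke's formula, $\E\Lambda(\phi)\le t\vol(M)$ once $\phi_*\bvol$ is close enough to $\mu$.

For $p\in M[W^2]$, pull the labeled points of $W.p$ back to $W$ and apply the decoder. Call the result $\hat\phi(p)$, and let $\hat\phi$ be constant elsewhere. The set $\Pi_p=\{g\in W^2:g.p\in\Pi^M\}$ has the law of $\Pi\cap W^2$. The pulled-back configuration agrees on $W$ with $\cL(\phi(p),\Pi_p)$ unless $\xi(\phi(g.p))\ne\xi(g\phi(p))$ for some $g\in\Pi_p\cap W$. Hence
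$$\E\int d(\hat\phi,\phi)\dee\bvol\le\bvol(M\setminus M[W^2])+\int e\circ\phi\dee\bvol+\beta\int_W\bvol\{p:\xi(\phi(g.p))\ne\xi(g\phi(p))\}\dee g.$$
By Lemma \ref{L:model}, the right side tends to $\int e\dee\mu<\tau$ along every model of $\mu$. So it is less than $\tau$ for all sufficiently good microstates.

For such $\phi$, with probability at least $1/3$ we have both $\Lambda(\phi)\le3t\vol(M)$ and $\int d(\hat\phi,\phi)\dee\bvol\le3\tau$. Fix a realization of $\Pi^M$ for which this holds for at least a third of $\cS$. At most $e^{3t\vol(M)}$ labelings have $\Lambda\le3t\vol(M)$, and $\hat\phi$ depends only on the labeling. The pigeonhole principle finishes the proof.
\end{proof}

\begin{prop}\label{P:fibers}
Let $N$ be a closed normal subgroup of $G$ with a continuous action $(a,x)\mapsto a*x$ on $X$. Suppose that $\mu$-almost every point has trivial stabilizer for this action, and that $g(a*x)=(gag^{-1})*gx$ for all $g\in G$. For a non-empty compact $L\subset N$ put $d_L(y,x)=\min_{a\in L}\rho(a*y,x)$.

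Suppose that for every $\tau>0$ some code of rate $<t$ has a decoder with $\E d_L(\hat x,x)<\tau$. Then
$$h_\Si(G,X,\mu)\le3t+h_\Si(G,LL^{-1}).$$
\end{prop}

\begin{proof}
Put $L'=LL^{-1}$ and fix $\eps>0$. By compactness there is $C$ such that $\rho(a*x,a'*x)\le\eps/4+C\rho_G(a,a')$ for all $a,a'\in L'$ and $x\in X$. Put $\eps'=\eps/(4C)$. Fix $U,\delta$ and an open set $\cO\supset\Prob(L')$.

\medskip\noindent{\bf Claim}. There is $0<\gamma<\eps/4$ such that the following holds for all sufficiently good microstates $\phi_0,\phi$ of $\mu$. If $\psi:M_i\to L'$ and $\rho^{M_i}(\psi*\phi_0,\phi)<\gamma$, then $\psi\in\Map(M_i,G,\rho_G:U,\delta,\cO)$.

\smallskip
Otherwise there are models $(\phi_{0,k})$ and $(\phi_k)$ of $\mu$, maps $\psi_k$ into $L'$ with $\rho^{M_{i_k}}(\psi_k*\phi_{0,k},\phi_k)\to0$, and elements $g_k\to g$ with $\rho_G^{M_{i_k}}(\psi_k\circ g_k,g_k\circ\psi_k)\ge\delta$. Evaluate $(\phi_{0,k},\phi_k,\psi_k)$ at $p$ and at $g_k.p$. By Lemma \ref{L:model}, a subsequence converges in law to a tuple $(x,x',a,gx,gx',a')$ in which $x$ has law $\mu$. It satisfies $x'=a*x$ and $gx'=a'*gx$. So $a'*gx=(gag^{-1})*gx$, and therefore $a'=gag^{-1}$ almost surely. This contradicts $\E\rho_G(a',gag^{-1})\ge\delta$ and proves the claim.

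\medskip
If $d_L(y,x)=d_L(y,x')=0$ then $d_{L'}(x,x')=0$. So by compactness there is $C'$ with
$$d_{L'}(x,x')\le\gamma/2+C'\big(d_L(y,x)+d_L(y,x')\big)\quad\text{for all } x,x',y.$$
Let $\cS$ be a non-empty, finite, $\eps$-separated set of sufficiently good microstates. Apply Lemma \ref{L:code} with $d=d_L$ and $\tau<\gamma/(12C')$, and fix $\phi_0\in\cS'$. Each $\phi\in\cS'$ satisfies $\int d_{L'}(\phi_0,\phi)\dee\bvol<\gamma$. So there is a Borel map $\psi_\phi:M_i\to L'$ with $\rho^{M_i}(\psi_\phi*\phi_0,\phi)<\gamma$.

If $\rho_G^{M_i}(\psi_\phi,\psi_{\phi'})\le\eps'$ then $\rho^{M_i}(\phi,\phi')\le2\gamma+\eps/2<\eps$, so $\phi=\phi'$. By the claim,
$$\#\cS\le3e^{3t\vol(M_i)}\sep_{\eps'}(\Map(M_i,G,\rho_G:U,\delta,\cO)).$$
Since $U,\delta,\cO$ and $\eps$ are arbitrary, the proposition follows.
\end{proof}

\subsection{From compact sets to compact normal subgroups}

For the rest of \S\ref{S:base}, $G$ is compactly generated. Let $\mathsf B$ be the group of elements with pre-compact conjugacy class and let $\mathsf W$ be the union of the compact normal subgroups. We use the following facts, which rest on work of Trofimov and of Wu and Yu. They are in \cite[Proposition 2.4, Theorem 2.8 and its proof]{Cor15}.
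\begin{itemize}
\item $\mathsf B$ and $\mathsf W$ are closed normal subgroups of $G$.
\item $\mathsf B/\mathsf W\cong\R^k\times A$, where $A$ is a discrete torsion-free abelian group.
\item Every compact subset of $\mathsf W$ lies in a compact normal subgroup of $G$.
\end{itemize}

\begin{prop}\label{P:normal}
Every compact $L\subset G$ satisfies $h_\Si(G,L)\le\kappa_\Si(G)$. If $G$ is connected then $\kappa_\Si(G)=0$.
\end{prop}

\begin{proof}
We begin with an observation. Suppose $d$ is a continuous invariant pseudo-metric on a compact $G$-space, and let $t,\tau>0$. Then some code of rate $<t$ has a decoder with $d(\hat x,x)<\tau$ almost surely. Indeed, partition the space into $n$ cells of $d$-diameter $<\tau$, choose $\beta$ with $\beta\log n<t$, and label $c\in\Pi$ by the cell of $cx$. Since $G$ is non-compact, $\Pi\ne\emptyset$. The decoder picks some $c\in\Pi$ and applies $c^{-1}$ to a reference point of the cell named at $c$.

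Let $\nu$ be a conjugation-invariant probability measure carried by $L$. Its support $B$ is compact and invariant, so $B\subset\mathsf B$. Choose a compact normal subgroup $K\supset BB^{-1}\cap\mathsf W$, and put $X=KB$. Let $\pi:\mathsf B\to\mathsf B/\mathsf W$ be the quotient map.

The image of $X$ in $A$ is finite and invariant. So $\pi(X)$ lies in an invariant subgroup $\R^k\times\Z^l$. The action of $G$ on this subgroup extends to a linear action on $\R^{k+l}$. Since $\pi(X)$ is bounded and invariant, $\|v\|=\sup_g\|gv\|_2$ is an invariant norm on its linear span. Thus $d(x,y)=\|\pi(x)-\pi(y)\|$ is a continuous invariant pseudo-metric on $X$. By the choice of $K$, $d(x,y)=0$ implies $x\in Ky$.

Let $N=K$ act on $X$ by left multiplication. By compactness, $d_K$ is uniformly small where $d$ is small. So the observation and Proposition \ref{P:fibers} give $h_\Si(G,X,\nu)\le3t+h_\Si(G,K)$ for every $t>0$. The first assertion now follows from Theorem \ref{thm:invariance}.

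If $G$ is connected and $K$ is a compact normal subgroup, then $G$ is the product of $K$ and its centralizer \cite[Theorem 2]{Iwa49}. So conjugation preserves a bi-invariant metric on $K$. The observation and Proposition \ref{P:fibers}, with $N$ trivial, show that every invariant measure on $K$ has entropy at most $0$. The point mass at $1$ has entropy $0$.
\end{proof}

Fix a compact symmetric identity neighborhood $S$ that generates $G$. From now on, distance in $G$ means the right-invariant word metric, whose balls are the sets $S^Rg$. A set is {\bf $R$-connected} if any two of its points are joined, within the set, by a chain with steps of length at most $R$.

\subsection{The upper bound for amenable groups}

In this subsection $G$ is amenable and $\kappa=\kappa_\Si(G)$. For $V,F\subset G$ let
$$V_F=\{a\in G:gag^{-1}\in V\text{ for all } g\in F\}.$$

\begin{lem}\label{L:self}
There is a F\o lner sequence with $1\in F_n$ such that every open identity neighborhood $V$ satisfies $\limsup_n|F_n|^{-1}\log(1/|V_{F_n}|)\le\kappa$.
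\end{lem}

\begin{proof}
By the F\o lner property there is a non-empty compact $E$ with $|S^nE|\le(1+1/n)|E|$. The set $S^nE$ has finitely many $1$-connected components. Each has the form $S^nE'$, where the compact sets $E'$ partition $E$. One of these sets, call it $E_n$, satisfies $|S^nE_n|\le(1+1/n)|E_n|$. After a right translation, $1\in E_n$. Then $F_n=S^{n-1}E_n$ is a regular F\o lner sequence.

Let $b(j)$ be the least number of right translates of $S$ needed to cover $S^j$. A packing argument gives $b(R-1)\le C|S^R|$ with $C$ independent of $R$. Also $b(j+j'-1)\le b(j)b(j')$. Fix $R\ge15$. Then
$$b:=b(6R+2)\le b(R-1)^7\le(C|S^R|)^7.$$

For $n>R$, let $D\subset S^{n-R}E_n$ be maximal such that the balls $S^Rg$, $g\in D$, are disjoint. Then $\#D\le2|F_n|/|S^R|$. Every point of $S^nE_n$ is within $3R$ of $D$, so $D$ is $(6R+1)$-connected. List $D$ as $g_1,g_2,\dots$ so that each $g_l$ with $l>1$ is within $6R+1$ of an earlier point.

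We construct compact sets $A_1\supset A_2\supset\cdots$ such that $g_lA_l$ lies in a right translate of $S$. Put $A_1=g_1^{-1}S$. For $l>1$, the set $g_lA_{l-1}$ lies in a right translate of $S^{6R+2}$. So we can choose $A_l$ with $|A_l|\ge|A_{l-1}|/b$. The last set $A$ satisfies $gAA^{-1}g^{-1}\subset S^2$ for all $g\in D$. With $L=S^{6R+2}$ it follows that $AA^{-1}\subset L_{F_n}$. Hence
$$|L_{F_n}|\ge|S|\,b^{-\#D}.$$

Choose $\eps$ so that $V$ contains the closed $\rho_G$-ball of radius $\eps$ about $1$. By right-invariance of $\rho_G$, the set $L_{F_n}$ is covered by $\sep_\eps(L_{F_n},(\rho_G)^\infty_{F_n})$ right translates of $V_{F_n}$. Lemma \ref{L:orbits}, applied to the conjugation action, now gives
$$\limsup_n\frac{\log(1/|V_{F_n}|)}{|F_n|}\le h_\Si(G,L)+\frac{14\log(C|S^R|)}{|S^R|}.$$
Apply Proposition \ref{P:normal} and let $R\to\infty$.
\end{proof}

\begin{prop}\label{P:generic}
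A generic $\mu\in\Prob_G(\X)$ is essentially free, ergodic, and has $h_\Si(G,\X,\mu)\le\kappa$.
\end{prop}

\begin{proof}
For compact $Q\not\ni1$, the set of points fixed by some element of $Q$ is closed. So the essentially free measures form a $G_\delta$ set. To see that it is dense, let $x$ have a given invariant law and let $z$ be independent with an essentially free invariant law on $\X$. The function $(\lfloor(n-1)x\rfloor+z/2)/n$ is uniformly within $2/n$ of $x$, and it determines $z$ equivariantly. So its law is essentially free.

The ergodic measures are the extreme points, so they also form a $G_\delta$ set. Let $(F_n)$ be as in Lemma \ref{L:self}. For $0<r<1$, $t>\kappa$ and $n_1\in\N$, the set
$$\{\mu:H_\mu(F_n,r)<t|F_n|\text{ for some } n\ge n_1\}$$
is open. By Baire's theorem and the $\liminf$ form of Theorem \ref{thm:amenable}, it suffices to approximate a given $\mu$ by an ergodic $\mu'$ with $H_{\mu'}(F_n,r)<t|F_n|$ for all large $n$. If $\kappa=\infty$ then only Step 1 below is needed.

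\medskip\noindent{\bf Step 1: the measure $\mu'$}. Let $\cF$ be a finite set of $1$-Lipschitz functions $\X\to[-1,1]$, put $q=\#\cF+1$, and let $\eta>0$ be small. Choose a symmetric, pre-compact, open identity neighborhood $V$ with $\rho(vx,x)<\eta$ for all $v\in V^4$ and $x\in\X$. Apply Lemma \ref{L:tiling} with $M=G$, taking $n_0$ large in terms of $\eta,q,V$.

By Carath\'eodory's theorem, there is a probability measure $\mu_j$ on at most $q$ points of $\X$ such that
$$\int\frac1{|T_j|}\int_{T_j}f(gx)\dee g\dee\mu_j(x)=\int f\dee\mu\quad\text{for all } f\in\cF.$$
Give each $c\in C_j$ an independent mark $x_c$ with law $\mu_j$. Define $\omega\in\X$ by $\omega(g)=x_c(gc^{-1})$ if $T_jc$ is the only tile containing $g$, and $\omega(g)=0$ if $m(g)\ne1$. Let $\mu'$ be the law of $\omega$. It is a factor of an independently marked Poisson process on a non-compact group, so it is invariant and ergodic.

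If $T_jc$ is the only tile containing $g$, put $y(g)=gc^{-1}x_c\in\X$. Call $g$ {\bf good} if moreover $V^4g\subset T_jc$. Let $\Delta(g)=\rho(g\omega,y(g))$ if $g$ is good and $\Delta(g)=1$ otherwise. For large $n_0$, the F\o lner property shows that $g$ is good with probability at least $1-2\eta$.

The functions $g\omega$ and $y(g)$ agree at $h$ if $hg\in T_jc$ and $m(hg)=1$. So by (\ref{E:w}), for large $n_0$,
$$\E\Delta(g)\le2\eta+\int w(h)\Big(\eta+\sum_j\sigma_j\frac{|T_j\setminus h^{-1}T_j|}{|T_j|}\Big)\dee h\le4\eta.$$
For $f\in\cF$, the sum of $f(c^{-1}x_c)$ over the tiles containing $1$ has mean $\sigma\int f\dee\mu$. It differs from $f(\omega)$ by at most $2\Delta(1)+m(1)1_{\{m(1)\ge2\}}$. Hence $|\int f\dee\mu'-\int f\dee\mu|\le11\eta$. So $\mu'$ can be placed in any neighborhood of $\mu$.

\medskip\noindent{\bf Step 2: the entropy estimate}. Put $V_j=V_{T_j}\subset V$. Let $\Gamma_j\subset G$ be maximal such that the sets $V_j\gamma$, $\gamma\in\Gamma_j$, are disjoint. Round each $c\in C_j$ to a point $\hat c\in\Gamma_j\cap V_j^2c$. Fix a large $n$, and let $Z$ be the set of triples $(j,\hat c,x_c)$ with $c\in C_j$ and $V^3c\subset F_n$.

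For these triples $V_j\hat c\subset F_n$. So those with a given $j$ form a random subset of a set of size at most $q|F_n|/|V_j|$, with expected size at most $\sigma_j|F_n|/|T_j|$. A random subset of a set of size at most $b$, with expected size at most $a\le b$, has entropy at most $a\log(eb/a)$. The $\sigma_j$ depend only on $\eta$. So for large $n_0$, Lemma \ref{L:self} gives
$$H(Z)\le|F_n|\sum_j\frac{\sigma_j}{|T_j|}\log\frac{eq|T_j|}{\sigma_j|V_j|}\le(1+\eta)(\kappa+\eta)|F_n|.$$

Take a second copy of the construction, conditionally independent of the first given $Z$, and denote its objects with primes. Let $g$ satisfy $V^3T_j^{-1}g\subset F_n$ for all $j$. This excludes a vanishing proportion of $F_n$. Suppose $g$ is good in both copies and lies in the tile $T_jc$ of the first. Then $c$ is recorded in $Z$, so some $c'\in C_j'$ has the same mark and satisfies $cc'^{-1}\in V_j^4$.

Put $u=gc^{-1}\in T_j$ and $v=ucc'^{-1}u^{-1}\in V^4$. Then $gc'^{-1}=vu$, which lies in $T_j$ because $g$ is good. So $T_jc'$ is the tile containing $g$ in the second copy, and $y'(g)=vy(g)$. Therefore
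$$\rho(g\omega,g\omega')\le\Delta(g)+\Delta'(g)+\eta.$$
This inequality is trivial if $g$ fails to be good in one of the copies. So $\E\rho_{F_n}(\omega,\omega')<10\eta$ for large $n$.

By conditional independence, there is an $\X$-valued function $z$ of $Z$ with $\E\rho_{F_n}(\omega,z)<10\eta$. If $10\eta<sr^2/7$ then Lemma \ref{L:info} gives
$$(1-s)H_{\mu'}(F_n,r)\le(1+\eta)(\kappa+\eta)|F_n|+2\log2.$$
Choosing first $s$ and then $\eta$ small, we get $H_{\mu'}(F_n,r)<t|F_n|$ for all large $n$.
\end{proof}

\subsection{The upper bound for non-amenable groups}

\begin{prop}\label{P:extension}
Let $G$ be non-amenable, let $(Z,\zeta)$ be an essentially free pmp action, and let $t>0$. There is a pmp action $(X,\mu)$ which factors onto $(Z,\zeta)$ and satisfies $h_\Si(G,X,\mu)\le3t+\kappa_\Si(G)$ for every sofic approximation $\Si$.
\end{prop}

\begin{proof}
Since $G$ is non-amenable, left convolution by $1_S/|S|$ has norm $\theta<1$ on $L^2(G)$ \cite{BC74}. The $n$-th convolution power of this function is supported on $S^n$, so the Cauchy--Schwarz inequality gives $|S^n|\ge|S|\theta^{-2(n-1)}$. Also $|S^n|$ grows at most exponentially. Let $R\ge2$ be large. Implied constants below depend only on $G$ and $S$.

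\medskip\noindent{\bf Step 1: a net}. Take independent Poisson processes $\Pi_1,\Pi_2,\dots$ on $G$ of intensity $1$. At stage $n$, accept each point of $\Pi_n$ that is at distance $>2R$ from all other points of $\Pi_n$ and from all points accepted earlier. Almost surely, for every $g$ in a countable dense set, some $\Pi_n$ has a point in $Sg$ and no other point in $S^{2R+1}g$. That point is either accepted or within $2R$ of an accepted point.

So the set $D$ of accepted points has pairwise distances $>2R$, and every element of $G$ is within $3R$ of $D$. Its intensity is at most $1/|S^R|$. Replace $Z$ by its product with this process and discard an invariant null set. Then the action on $Z$ is free and $D=D(z)$ satisfies $D(gz)=D(z)g^{-1}$.

\medskip\noindent{\bf Step 2: a forest}. Define a Markov kernel $P_n$ on $D$ as follows. From $v$, pick a uniform point of $S^Rv$, multiply it on the left by $n$ independent uniform elements of $S$, and then pick a uniform point of $D$ within distance $3R$. If $\chi_u(g)$ is the probability of picking $u$ from $g$ in the last step, then $\sum_u\chi_u=1$ and $\int\chi_u\le|S^{3R}|$.

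The maps $f\mapsto\sum_vf(v)1_{S^Rv}$ and $f\mapsto\sum_uf(u)\chi_u$ from $\ell^2(D)$ to $L^2(G)$ have norms at most $|S^R|^{1/2}$ and $|S^{3R}|^{1/2}$. So $\|P_n\|\le\theta^n(|S^{3R}|/|S^R|)^{1/2}$ on $\ell^2(D)$. Choose an integer $k=O(R)$ such that $\|P_{ks}\|\le100^{-s}$ for all integers $s\ge1$.

For each $v\in D$, $j\in\{0,1\}$ and $s\ge1$, independently draw an edge $e(v,j,s)$ from $v$ to a point with law $P_{ks}(v,\cdot)$. Regard the result as an undirected multigraph, in which loops and double edges count as cycles. The operator $B=2\sum_s(P_{ks}+P_{ks}^*)$ has norm less than $1/2$. The edges of a cycle are distinct, hence independent. So a union bound shows that $e(v,j,s)$ lies on a cycle with probability at most
$$\sum_{l\ge0}(P_{ks}B^l)(v,v)\le2\cdot100^{-s}.$$
For each $(v,j)$, keep the edge $e(v,j,s)$ with least $s$ that lies on no cycle, and call its endpoint $f_j(v)$. The kept edges form a forest. Given $z$, the expected distance from $v$ to $f_j(v)$ is $O(R)$. The construction commutes with right translations, so the triples $z'=(z,f_0,f_1)$ form a pmp extension $Z'$ of $Z$.

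\medskip\noindent{\bf Step 3: one bit per point}. For $\omega\in\F_2^D$ put $\partial_j\omega(v)=\omega(v)+\omega(f_j(v))$. On a forest the increments of $\omega$ along edges can be prescribed freely. So $(\partial_0,\partial_1)$ maps $\F_2^D$ onto $\F_2^D\times\F_2^D$. By induction,
$$\omega\mapsto(\partial_0\omega,\ \partial_0\partial_1\omega,\ \dots,\ \partial_0\partial_1^{n-1}\omega,\ \partial_1^n\omega)$$
is onto for every $n$. By compactness, the continuous homomorphism $\Theta:\F_2^D\to(\F_2^\N)^D$ given by $\Theta\omega(v)=(\partial_0\partial_1^n\omega(v))_{n\ge0}$ is onto.

Fix a Borel injection $\iota:Z'\to\F_2^\N$. Given $z'$, choose $\omega$ according to Haar measure on the coset
$$\{\omega\in\F_2^D:\ \Theta\omega(v)=\iota(vz')\text{ for all } v\in D\}.$$
This measure is the limit of the uniform measure conditioned on finitely many of the equations, so it depends measurably on $z'$. It also depends equivariantly on $z'$. The pairs $x=(z',\omega)$ therefore form a pmp extension $(X,\mu)$ of $Z$.

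\medskip\noindent{\bf Step 4: a code}. Choose a countable $Q\subset G$ with $G=SQ$ such that $\#(Q\cap S^n)$ grows at most exponentially. A maximal packing by translates of a small identity neighborhood provides one. The elements of $Q$ can be written as prefix-free binary words so that those in $S^n$ have length $O(n+1)$.

Let $\Pi$ have intensity $\beta=1/|S^R|$. For $v\in D$ let $c(v)$ be a nearest point of $\Pi$, with ties broken by applying a fixed Borel order to $cv^{-1}$. By the two growth bounds, the expected distance from $v$ to $c(v)$ is at most $\sum_{n\ge0}e^{-\beta|S^n|}=O(R)$.

The {\bf record} of $v$ is $(q,q_0,q_1,\omega(v))$, where $q,q_0,q_1$ are the first elements of $Q$ with $v\in Sq\,c(v)$ and $f_j(v)\in Sq_j\,c(v)$. Its expected length is $O(R)$. Label $c\in\Pi$ by the list of the records of all $v$ with $c(v)=c$, written as a prefix-free binary word.

Since $G$ is unimodular, the mass transport principle applies. It shows that the expected total length of the labels per unit volume is $O(\beta)+O(R)/|S^R|$. The entropy of a prefix-free word is at most its expected length. So by Mecke's formula the rate of this code is $O(R/|S^R|)$, which is less than $t$ for large $R$.

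\medskip\noindent{\bf Step 5: a decoder}. The labeled configuration gives, for each $v\in D$, the point $\tilde v=q\,c(v)$ within distance $1$ of $v$. It gives similar approximations to $f_0(v)$ and $f_1(v)$. Distinct points of $D$ are more than $4$ apart, so two approximations refer to the same point exactly when they are within $2$ of each other. Thus the labeled configuration determines $f_0,f_1,\omega$ as functions on the set of points $\tilde v$.

It then determines $\Theta\omega(v)$, and hence $vz'$, for each $\tilde v$. By freeness it determines $uv^{-1}$ for all $u,v\in D$, because this is the unique element taking $vz'$ to $uz'$. So it determines $vx$, whose second coordinate has the value $\omega(u)$ at $uv^{-1}$. The decoder picks a point $\tilde v\in S^{3R+1}$ and outputs $\hat x=vx$. Then $x\in L\hat x$ almost surely, where $L=S^{3R+2}$.

Embed $X$ in $\X$ and apply Proposition \ref{P:fibers} with $N=G$ and $a*x=ax$. Together with Proposition \ref{P:normal}, this gives $h_\Si(G,X,\mu)\le3t+\kappa_\Si(G)$. The construction did not depend on $\Si$.
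\end{proof}

\subsection{Proof of Theorem \ref{thm:base}}

\begin{proof}
If $\Si'$ is a universal subsequence and $(X,\mu)$ is essentially free, then Proposition \ref{P:lower} gives $h_\Si(G,X,\mu)\ge h_{\Si'}(G,X,\mu)\ge\kappa_{\Si'}(G)$. This proves the inequality $\ge$ in the formula.

Suppose $G$ is amenable. By Theorem \ref{thm:amenable}, every sofic approximation is universal and $\kappa_\Si(G)=\sup_K\htop(G,K)$. Proposition \ref{P:generic} now gives the formula and item 1.

Suppose $G$ is non-amenable, and let $s<h_\Si(G)$ and $t>0$ be real numbers. Let $(\mu_n)$ be dense in $\Prob_G(\X)$. Let $Z$ be the product of all the actions $(\X,\mu_n)$ with an essentially free action. Let $(X,\mu)$ be the extension given by Proposition \ref{P:extension}. It is essentially free, so $h^\eps_\Si(G,X,\mu,\rho)>s$ for some $\eps>0$.

Choose $U_k\nearrow G$, $\delta_k\searrow0$ and a decreasing neighborhood basis $(\cO_k)$ at $\mu$. There are $i_1<i_2<\cdots$ with
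$$\sep_\eps(\Map(M_{i_k},X,\rho:U_k,\delta_k,\cO_k))\ge e^{s\vol(M_{i_k})}.$$
The subsequence $\Si'=(M_{i_k})$ models $\mu$ and satisfies $h_{\Si'}(G,X,\mu)\ge s$. By Remark \ref{R:factor} it models every $\mu_n$. Each neighborhood of a measure in $\Prob_G(\X)$ contains some $\mu_n$, so $\Si'$ models all of these measures. Hence it is universal. Proposition \ref{P:extension}, applied to $\Si'$, gives $\kappa_{\Si'}(G)\ge s-3t$. This proves the formula.

Item 2 follows because $\kappa_{\Si'}(G)=0$ for every $\Si'$ in both cases, using Proposition \ref{P:normal} when $G$ is connected.
\end{proof}

\section{Open questions}\label{S:oq}

\begin{enumerate}
\item Theorem \ref{thm:base} assumes compact generation. Without it, if $\Si$ is universal, is $h_\Si(G)$ the supremum of $h_\Si(G,G,\nu)$ over conjugation-invariant probability measures $\nu$? Proposition \ref{P:lower} gives one inequality.
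\item Which non-amenable groups have a universal sofic approximation? For these groups, is the infimum defining $h_\Si(G)$ attained?
\item Can two universal sofic approximations to the same group give different values of $\kappa_\Si(G)$?
\end{enumerate}

\begin{thebibliography}{AEG94}

\bibitem[AEG94]{AEG94} S. Adams, G. A. Elliott and T. Giordano. Amenable actions of groups. {\em Trans. Amer. Math. Soc.}, 344:803--822, 1994.

\bibitem[Avn10]{Avn10} N. Avni. Entropy theory for cross-sections. {\em Geom. Funct. Anal.}, 19:1515--1538, 2010.

\bibitem[BB22]{BB22} L. Bowen and P. Burton. Locally compact sofic groups. {\em Israel J. Math.}, 251:239--270, 2022.

\bibitem[BC74]{BC74} C. Berg and J. P. R. Christensen. On the relation between amenability of locally compact groups and the norms of convolution operators. {\em Math. Ann.}, 208:149--153, 1974.

\bibitem[Bow10]{Bow10} L. Bowen. Measure conjugacy invariants for actions of countable sofic groups. {\em J. Amer. Math. Soc.}, 23:217--245, 2010.

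\bibitem[Bow12]{Bow12} L. Bowen. Sofic entropy and amenable groups. {\em Ergodic Theory Dynam. Systems}, 32:427--466, 2012.

\bibitem[Bow16]{Bow16} L. Bowen. Zero entropy is generic. {\em Entropy}, 18:220, 2016.

\bibitem[Bow23]{Bow23} L. Bowen. Locally compact sofic entropy theory. arXiv:2311.02425, 2023.

\bibitem[Cor15]{Cor15} Y. Cornulier. Commability and focal locally compact groups. {\em Indiana Univ. Math. J.}, 64:115--150, 2015. We cite the version with errata, arXiv:1306.4194.

\bibitem[EG67]{EG67} W. R. Emerson and F. P. Greenleaf. Covering properties and F\o lner conditions for locally compact groups. {\em Math. Z.}, 102:370--384, 1967.

\bibitem[Fel80]{Fel80} J. Feldman. $r$-entropy, equipartition, and Ornstein's isomorphism theorem in $\mathbf R^n$. {\em Israel J. Math.}, 36:321--345, 1980.

\bibitem[GL09]{GL09} D. Gaboriau and R. Lyons. A measurable-group-theoretic solution to von Neumann's problem. {\em Invent. Math.}, 177:533--540, 2009.

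\bibitem[Hay18]{Hay18} B. Hayes. Polish models and sofic entropy. {\em J. Inst. Math. Jussieu}, 17:241--275, 2018.

\bibitem[HS25]{HS25} T. Hauser and F. M. Schneider. Entropy of group actions beyond uniform lattices. {\em Ergodic Theory Dynam. Systems}, 45:1461--1502, 2025.

\bibitem[Iwa49]{Iwa49} K. Iwasawa. On some types of topological groups. {\em Ann. of Math.}, 50:507--558, 1949.

\bibitem[KL11]{KL11} D. Kerr and H. Li. Entropy and the variational principle for actions of sofic groups. {\em Invent. Math.}, 186:501--558, 2011.

\bibitem[KL13]{KL13} D. Kerr and H. Li. Soficity, amenability, and dynamical entropy. {\em Amer. J. Math.}, 135:721--761, 2013.

\bibitem[Lin01]{Lin01} E. Lindenstrauss. Pointwise theorems for amenable groups. {\em Invent. Math.}, 146:259--295, 2001.

\bibitem[Liu26]{Liu26} Z. Liu. Poisson actions of noncompact locally compact sofic groups have completely positive sofic entropy. arXiv:2608.29599, 2026.

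\bibitem[OW87]{OW87} D. S. Ornstein and B. Weiss. Entropy and isomorphism theorems for actions of amenable groups. {\em J. Analyse Math.}, 48:1--141, 1987.

\bibitem[PR71]{PR71} E. C. Posner and E. R. Rodemich. Epsilon entropy and data compression. {\em Ann. Math. Statist.}, 42:2079--2125, 1971.

\bibitem[PSN00]{PSN00} I. Pak and T. Smirnova-Nagnibeda. On non-uniqueness of percolation on nonamenable Cayley graphs. {\em C. R. Acad. Sci. Paris S\'er. I Math.}, 330:495--500, 2000.

\bibitem[Sew14]{Sew14} B. Seward. Every action of a nonamenable group is the factor of a small action. {\em J. Mod. Dyn.}, 8:251--270, 2014.

\bibitem[Sin]{Sin} S. Singh. {\em Entropy theory for locally compact sofic groups}. PhD thesis, University of Texas at Austin.

\end{thebibliography}

\end{document}
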